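\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the generalised energy identity for $\varepsilon$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Roberts' generalised energy identity for $\eps$-harmonic maps, with any number of bubbles. It starts from low energy regularity and the removal of singularities, and needs neither a reduction to one bubble nor an induction on the bubble tree. Adding up the Pohozaev identities of all the necks present at a given scale shows that energy is lost at the same rate at every scale, however the bubbles are arranged.
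\end{abstract}

\section{Introduction}

Let $(M^2,g)$ be a closed surface and $N\subset\R^K$ a closed submanifold. Harmonic maps from $M$ to $N$ are the critical points of the Dirichlet energy
\[
E[u]=\int_M|\nabla u|^2.
\]
Since $E$ fails the Palais--Smale condition, one often looks for them as limits of critical points of better behaved functionals. Sacks and Uhlenbeck \cite{SU} did this with $\alpha$-harmonic maps. Lamm \cite{Lamm06} used the critical points of
\[
E_\eps[u]=\int_M|\nabla u|^2+\eps|\Delta_g u|^2,
\]
where $\Delta_g$ acts on $u$ as a map into $\R^K$. These are the $\eps$-harmonic maps.

As $\eps\to0$, energy may concentrate at finitely many points, where harmonic spheres bubble off. For sequences of harmonic maps the limit and the bubbles account for all the energy, see Parker \cite{Parker}. For $\eps$-harmonic maps this remains true for round spheres \cite{Lamm06} and equivariantly embedded homogeneous targets \cite{BR}. Lamm \cite{Lamm10} proved it for any target under the entropy condition
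\begin{equation}\label{eq:entropy}
\eps_k\log(1/\eps_k)\int_M|\Delta_g u_k|^2\to0.
\end{equation}
In general it is false \cite{BR}. Li and Wang \cite{LiWang} computed the missing energy for $\alpha$-harmonic maps, and Roberts \cite[Theorem 1.2]{Roberts} found the following formula in the $\eps$ case. We identify $\mathbb S^2$ with $\R^2\cup\{\infty\}$ by stereographic projection.

\begin{theorem}[Roberts]\label{thm:main}
Suppose that $u_k\in C^\infty(M,N)$ is $\eps_k$-harmonic, $0<\eps_k\to0$ and $\sup_kE_{\eps_k}[u_k]<\infty$. Then the following holds along a subsequence. There are finitely many points of energy concentration $x_1,\dots,x_I$ and a harmonic map $u_\infty\in C^\infty(M,N)$ with
\[
u_k\to u_\infty\quad\text{in }C^\infty_{\rm loc}(M\setminus\{x_1,\dots,x_I\}).
\]
Take any isothermal charts $F_i$ with $F_i(x_i)=0$, in which $g=e^{2\rho_i}|dz|^2$. For each $i$ there are finitely many non-constant harmonic maps $\omega_{i,j}\in C^\infty(\mathbb S^2,N)$, points $x_{i,j,k}\to0$ and radii $r_{i,j,k}\to0$ with
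\begin{gather*}
u_k\circ F_i^{-1}(x_{i,j,k}+r_{i,j,k}\,\cdot)\to\omega_{i,j}\quad\text{in }C^\infty_{\rm loc}(\R^2\setminus S_{i,j}),\\
\max\Big\{\frac{r_{i,j,k}}{r_{i,j',k}},\frac{r_{i,j',k}}{r_{i,j,k}},\frac{|x_{i,j,k}-x_{i,j',k}|}{r_{i,j,k}+r_{i,j',k}}\Big\}\to\infty\quad\text{for }j\ne j',
\end{gather*}
where the finite set $S_{i,j}$ consists of the points at which further bubbles form. The limits
\[
\mu_{i,j}=\lim_{k\to\infty}\frac{\eps_k}{r_{i,j,k}^2}\log(1/r_{i,j,k})
\]
exist and are finite, and
\begin{equation}\label{eq:main}
\lim_{k\to\infty}E_{\eps_k}[u_k]=E[u_\infty]+\sum_{i,j}E[\omega_{i,j}]+2\sum_{i,j}e^{-2\rho_i(0)}\mu_{i,j}\int_{\R^2}|\Delta\omega_{i,j}|^2.
\end{equation}
\end{theorem}

Our aim is a simpler proof of this theorem. We do not revisit the results of \cite{Roberts} on the length of necks or on $\alpha$-harmonic maps.

The proof in \cite{Roberts} starts from Lamm's construction of the bubbles and appeals to a standard argument to reduce to a single bubble. It uses the absence of a second bubble to make the energy on dyadic annuli arbitrarily small. It then combines the tangential estimate \cite[Lemma 3.3]{Lamm10} with a Pohozaev identity coming from the biharmonic stress-energy tensor. More recently Li and Qi \cite{LiQi} have developed three-circle inequalities for necks, with $\eps$-harmonic maps among the applications.

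We keep Roberts' key observation that the interior term of the Pohozaev identity, an identity which goes back to \cite{Lamm10}, integrates to a logarithm. Two changes remove most of the rest.

First, we treat all necks together, one scale at a time. Let $m$ be the total biharmonic part of the energy near a concentration point and $r$ the smallest radius at which energy concentrates there. The neck circles of a given radius $s\gg r$ together enclose all of $m$, up to an error $O(\eps/s^2)$. They therefore carry energy $2m\,ds/s$, and the total loss is $2m\log(1/r)$. We never need to know which bubble lies inside which neck, so the usual induction on the number of bubbles \cite{DT} disappears.

Second, we need only one fixed smallness threshold. Splitting $u_{\theta\theta}$ into its tangent and normal parts gives the tangential estimate in a few lines, with a nonlinear term that can be absorbed. We therefore do not have to keep extracting bubbles until none is left, and we use no energy gap theorem. A single Vitali selection of discs gives a pointwise bound, and all the bubbles then come from Arzel\`a--Ascoli.

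The tools have classical models. Inequality \eqref{eq:angular} adapts the differential inequality for the tangential energy used by Parker \cite{Parker} and by Lin and Wang \cite{LinWang}. Grouping points by their mutual distances, and allowing constant limits, is familiar from bubble tree constructions \cite{Parker,Yin}. Summing over a family of growing discs recalls the vortex ball constructions of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}.

The proof also gives the loss in a form which involves no charts or radii.

\begin{corollary}\label{cor}
The last term of \eqref{eq:main} equals $\lim_k\eps_k\log(1/\eps_k)\int_M|\Delta_gu_k|^2$. In particular, no energy is lost if and only if \eqref{eq:entropy} holds along the subsequence.
\end{corollary}

The second statement is an equivalent form of the criterion in \cite[Corollary 1.4]{Roberts}.

\section{Proof of the energy identity}

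We quote two background results. The first will only be applied with $\eps/R^2\to0$.

\begin{lemma}[{\cite[Corollary 2.10]{Lamm06}}]\label{lem:reg}
There are positive constants $\delta_0$ and $C_n$ such that, if $\eps$ is sufficiently small, $u\in C^\infty(M,N)$ is $\eps$-harmonic and $E_\eps[u;B_{32R}(x)]<\delta_0$, then
\[
R^n\|\nabla^nu\|_{L^\infty(B_R(x))}\le C_n\,E_\eps[u;B_{32R}(x)]^{1/2}\qquad\text{for }n\ge1.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.6]{SU}}]\label{lem:rem}
A smooth harmonic map of finite energy from a punctured disc to $N$ extends smoothly across the puncture.
\end{lemma}

Thus a harmonic map $\omega$ of finite energy on the complement of a finite set in $\R^2$ extends to $\mathbb S^2$. In particular $|\nabla\omega(z)|\le C(1+|z|)^{-2}$ and $\Delta\omega\in L^2(\R^2)$.

We will work in a closed disc $D=\overline{B_\gamma(0)}$, $\gamma<1$, inside an isothermal chart with $g=e^{2\rho}|dz|^2$. Discs, derivatives and integrals in $D$ are Euclidean. Put
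\[
v=e^{-2\rho}\Delta u,\qquad h=\eps e^{-2\rho}|\Delta u|^2.
\]
The $\eps$-energy density is then $|\nabla u|^2+h$, and the Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
(\Delta u)^\top=\eps(\Delta v)^\top,
\end{equation}
where $\top$ is the projection onto $T_uN$. Given a centre $y$, write $z=y+e^{t+i\theta}$ and $s=e^t$, and set
\[
P_y(t)=\int_0^{2\pi}|u_t|^2-|u_\theta|^2\,d\theta,\qquad\Theta_y(t)=\int_0^{2\pi}|u_\theta|^2\,d\theta.
\]
The Dirichlet energy on an annulus centred at $y$ is $\int(P_y+2\Theta_y)\,dt$.

\begin{lemma}\label{lem:circle}
There is $\eta=\eta(N)\in(0,1]$ with the following property. If $u$ is a smooth $\eps$-harmonic map, $B_s(y)\subset D$, and $s^n|\nabla^nu|\le\eta$ on $\partial B_s(y)$ for $1\le n\le4$, then at $t=\log s$
\begin{align}
P_y&=(2+O(s))\int_{B_s(y)}h+O(\eps/s^2),\label{eq:poh}\\
\Theta_y&\le\Theta_y''+C\eps/s^2.\label{eq:angular}
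\end{align}
The constants depend only on $N$ and $\rho$.
\end{lemma}

\begin{proof}
Translate so that $y=0$. The field $u_t=z\cdot\nabla u$ is tangent to $N$, so $\langle\Delta u,u_t\rangle=\eps\langle\Delta v,u_t\rangle$. Using $\Delta(u_t)=2\Delta u+z\cdot\nabla\Delta u$, the two sides are
\begin{align*}
\langle\Delta u,u_t\rangle&=\dv\big(\langle\nabla u,u_t\rangle-\tfrac12|\nabla u|^2z\big),\\
\eps\langle\Delta v,u_t\rangle&=\dv\big(\eps\langle\nabla v,u_t\rangle-\eps\langle v,\nabla u_t\rangle+\tfrac12hz\big)+(1+z\cdot\nabla\rho)h.
\end{align*}
Integrate over $B_s$. The first divergence gives $\frac12P_y$. The second vector field is $O(\eps/s^3)$ on $\partial B_s$, and \eqref{eq:poh} follows.

Next, integration by parts in $\theta$ and the identity $u_{tt}+u_{\theta\theta}=s^2\Delta u$ give
\[
\tfrac12\Theta_y''=\int_0^{2\pi}|u_{t\theta}|^2+|u_{\theta\theta}|^2-s^2\langle\Delta u,u_{\theta\theta}\rangle\,d\theta.
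\]
The normal part of $u_{\theta\theta}$ is $A(u_\theta,u_\theta)$, where $A$ is the second fundamental form of $N$. So by \eqref{eq:EL},
\[
s^2\langle\Delta u,u_{\theta\theta}\rangle=s^2\langle\Delta u,A(u_\theta,u_\theta)\rangle+\eps s^2\langle(\Delta v)^\top,u_{\theta\theta}\rangle\le C_N\eta|u_\theta|^2+C\eps/s^2.
\]
Wirtinger's inequality gives $\int|u_{\theta\theta}|^2d\theta\ge\Theta_y$, so \eqref{eq:angular} holds once $C_N\eta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass to subsequences freely. The $\eps_k$-energy densities converge weakly to a finite measure. Let $x_1,\dots,x_I$ be its atoms of mass at least $\delta_0$. By Lemma \ref{lem:reg}, $u_k$ converges smoothly away from these points to a harmonic map $u_\infty$, which is smooth on $M$ by Lemma \ref{lem:rem}. It therefore suffices to find the bubbles and prove the identity on a small disc $D$ in the chart $F_i$ containing no other concentration point.

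From now on we drop the index $k$, which is always taken large. Limits are as $k\to\infty$, and $a\ll b$ means $a/b\to0$. Set
\[
m=\int_Dh.
\]
Since $u_\infty$ is smooth, Lemma \ref{lem:circle} applies on $\partial B_s(0)$ for each small fixed $s$, and \eqref{eq:poh} gives $\limsup\int_{B_s(0)}h\le Cs^2$. Outside this disc $h\to0$ uniformly. As $s$ is arbitrary,
\begin{equation}\label{eq:m}
m\to0.
\end{equation}

\medskip\noindent\emph{Step 1: a pointwise bound.}
Fix $\delta\in(0,\delta_0)$, small in terms of $\eta$ and the constants of Lemma \ref{lem:reg} in our chart. Choose open discs $B_{\lambda_1}(z_1),B_{\lambda_2}(z_2),\ldots\subset D$ one after another, for as long as possible, each of least radius among those which have $\eps$-energy at least $\delta$ and miss the earlier ones. Least radii exist by compactness. The energy bound limits the number of discs, so we may assume that this number is independent of $k$ and that the radii converge. Energy concentrates at $0$ and nowhere else in $D$. Hence the smallest radius $r:=\lambda_1$ tends to $0$, and $z_a\to0$ whenever $\lambda_a\to0$.

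We claim that
\begin{equation}\label{eq:q}
q:=\eps/r^2\le Cm,\qquad\text{so that }q\to0.
\end{equation}
Otherwise, along a subsequence, the uniformly bounded maps $w=u(z_1+r\,\cdot)$ satisfy $\Delta w\to0$ in $L^2_{\rm loc}(\R^2)$. They are then bounded in $W^{2,2}_{\rm loc}$ and subconverge in $W^{1,2}_{\rm loc}$ to a bounded harmonic function, which is constant. This contradicts $E[w;B_1]\ge\delta-m$.

Now let
\[
d(z)=\min_a\big(|z-z_a|+\lambda_a\big).
\]
A disc $B_s(z)\subset D$ with $\eps$-energy at least $\delta$ must meet a chosen disc. If $B_{\lambda_a}(z_a)$ is the first one it meets, then $\lambda_a\le s$ by minimality, and so $d(z)<3s$. Thus $B_{d(z)/3}(z)$ has $\eps$-energy less than $\delta$ for all $z$ in a fixed neighbourhood of $0$. On this neighbourhood Lemma \ref{lem:reg} gives
\begin{equation}\label{eq:point}
|\nabla^nu|\le C_n\sqrt\delta\,d^{-n}\qquad(n\ge1),
\end{equation}
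with new constants $C_n$ independent of $\delta$. Discard the discs whose radii do not tend to $0$, which leaves $d$ unchanged near $0$. By \eqref{eq:point} and smooth convergence away from $0$, we have $h\le C\eps d^{-4}$ on all of $D$. Hence for every $s>0$
\begin{equation}\label{eq:tail}
\int_{D\cap\{d\ge s\}}h\le C\eps\sum_a\int_{\R^2}\max\{s,|z-z_a|\}^{-4}\le C\eps/s^2.
\end{equation}

\medskip\noindent\emph{Step 2: the bubbles.}
Consider the numbers $\lambda_a$, $|z_a-z_b|$ for $a\ne b$, and $1$. They are all at least $r$, because the discs are disjoint. We may assume that all their ratios converge in $[0,\infty]$, so each of them is comparable to one of finitely many scales
\[
r=s_0\ll s_1\ll\dots\ll s_L=1.
\]
For $0\le l<L$, let $Y_l$ contain one centre from each class of the equivalence relation $|z_a-z_b|=O(s_l)$. Then
\begin{equation}\label{eq:net}
\operatorname{dist}(z_a,Y_l)\le Cs_l\ \text{ for all }a,\qquad|y-y'|\ge s_{l+1}/C\ \text{ for distinct }y,y'\in Y_l.
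\end{equation}
For $y\in Y_l$, let $S_{l,y}\subset\R^2$ be the set of points to which a chosen disc shrinks under $z\mapsto(z-y)/s_l$. These are the finite limits of $(z_a-y)/s_l$ with $\lambda_a\ll s_l$. Away from this set $d(y+s_l\,\cdot)/s_l$ is locally bounded below, so \eqref{eq:point} gives
\[
u(y+s_l\,\cdot)\to\omega_{l,y}\quad\text{in }C^\infty_{\rm loc}(\R^2\setminus S_{l,y}).
\]
The limit has finite energy and is harmonic, since $\eps/s_l^2\le q\to0$. So it extends to $\mathbb S^2$. Our bubbles are the non-constant maps $\omega_{l,y}$, with centres $y$ and radii $s_l$. By \eqref{eq:net} they satisfy the separation condition of the theorem. The constant maps contribute nothing to the sums below.

To see that a further bubble forms at each $p\in S_{l,y}$, take the first disc $B_{\lambda_a}(z_a)$ which shrinks to $p$. Let $s_{l'}$ be the scale of $\lambda_a$, and let $y'\in Y_{l'}$ represent $z_a$. A disc giving a point of $S_{l',y'}$ would be smaller, hence earlier, and would also shrink to $p$. So $S_{l',y'}=\emptyset$ and $E[\omega_{l',y'}]\ge\delta$. In the same way $S_{0,y}=\emptyset$ for all $y\in Y_0$, and $B_r(z_1)$ produces a bubble.

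\medskip\noindent\emph{Step 3: the energy at each scale.}
Fix a large $R$, and write $o(1)$ for terms which vanish when first $k\to\infty$ and then $R\to\infty$. Put
\[
U_l=\bigcup_{y\in Y_l}B_{Rs_l}(y),\qquad V_l=\bigcup_{y\in Y_l}B_{s_{l+1}/R}(y).
\]
By \eqref{eq:net} these are disjoint unions, and $U_0\subset V_0\subset U_1\subset\dots\subset V_{L-1}\subset D$. Set $V_{-1}=\emptyset$. After rescaling, the part of $U_l\setminus V_{l-1}$ around $y\in Y_l$ converges to $B_R(0)$ with discs of radius $1/R$ removed about a fixed finite set containing $S_{l,y}$. Likewise $D\setminus V_{L-1}$ converges to $D\setminus B_{1/R}(0)$. The maps converge smoothly on these regions, so by \eqref{eq:m}
\begin{equation}\label{eq:split}
E_\eps[u;D]=E[u_\infty;D]+\sum_{l,y}E[\omega_{l,y}]+\sum_{l=0}^{L-1}E[u;V_l\setminus U_l]+o(1).
\end{equation}

Let $Rs_l\le s\le s_{l+1}/R$. By \eqref{eq:net} the discs $B_s(y)$, $y\in Y_l$, are disjoint, and $d\ge s/2$ outside their union. By \eqref{eq:point} and the choice of $\delta$, Lemma \ref{lem:circle} applies to each of them. Adding the identities \eqref{eq:poh} and using \eqref{eq:tail}, we find
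\begin{equation}\label{eq:rate}
\sum_{y\in Y_l}P_y(\log s)=2m+O(ms+\eps/s^2).
\end{equation}
Integrate \eqref{eq:rate} and \eqref{eq:angular} in $t=\log s$, from $t_-=\log(Rs_l)$ to $t_+=\log(s_{l+1}/R)$. This gives
\begin{gather*}
\int_{t_-}^{t_+}\sum_{y\in Y_l}P_y\,dt=2m\log\frac{s_{l+1}}{R^2s_l}+O(m+q),\\
0\le\int_{t_-}^{t_+}\Theta_y\,dt\le|\Theta_y'(t_-)|+|\Theta_y'(t_+)|+Cq.
\end{gather*}
Here $|\Theta_y'|\le2\int|u_\theta||u_{t\theta}|\,d\theta\le C\max_{\partial B_s(y)}s|\nabla u|$. On the two end circles this maximum converges to an expression $R\max_{\partial B_R(0)}|\nabla\omega|$ or $R^{-1}\max_{\partial B_{1/R}(p)}|\nabla\omega|$, where $\omega$ is one of the limits from Step 2 or, in the second case, possibly $u_\infty$. Both are $O(1/R)$. Since $m,q\to0$, it follows that
\[
E[u;V_l\setminus U_l]=2m\log(s_{l+1}/s_l)+o(1).
\]
The last sum in \eqref{eq:split} now telescopes. The remaining terms do not depend on $R$, so
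\begin{equation}\label{eq:defect}
E_\eps[u;D]-2m\log(1/r)\to E[u_\infty;D]+\sum_{l,y}E[\omega_{l,y}].
\end{equation}

\medskip\noindent\emph{Step 4: the size of $m$.}
On $U_0$ the rescaled maps converge smoothly, while $\int_{D\setminus U_0}h\le Cq/R^2$ by \eqref{eq:tail}. Therefore
\begin{equation}\label{eq:mass}
\frac mq\to e^{-2\rho(0)}\sum_{y\in Y_0}\int_{\R^2}|\Delta\omega_{0,y}|^2.
\end{equation}
By \eqref{eq:q} and \eqref{eq:defect}, $q\log(1/r)$ is bounded, so we may assume that it has a finite limit $\mu_0$. For $1\le l<L$ we have $\eps s_l^{-2}\log(1/s_l)\le(r/s_l)^2q\log(1/r)\to0$, so the corresponding limit $\mu_l$ is zero. Hence
\[
2m\log(1/r)=2\,\frac mq\,q\log(1/r)\to2e^{-2\rho(0)}\sum_{l,y}\mu_l\int_{\R^2}|\Delta\omega_{l,y}|^2.
\]
Together with \eqref{eq:defect}, this is \eqref{eq:main} on $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Outside the discs $D$ the integral of $|\Delta_gu_k|^2$ is bounded, so it contributes nothing to the limit. Each disc contributes
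\[
m\log(1/\eps)=2m\log(1/r)+m\log(1/q).
\]
The last term tends to $0$, because $m=O(q)$ by \eqref{eq:mass} and $q\to0$.
\end{proof}

\end{document}
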